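\documentclass[12pt]{amsart}
\usepackage{a4,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spann}{span}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title{Outer radii of simplices and cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The outer radii $R_1,\dots,R_d$ of the regular $d$-simplex are known in all
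dimensions. We show that they bound the radii of arbitrary simplices. There is
an absolute constant $k_0$ such that every $d$-simplex satisfies
$R_j\le\sqrt{j/d}\,R_d$ for $2\le j\le d-k_0$, with equality exactly for regular
simplices. For $j=d-1$ the inequality is false. If the diameter is prescribed
instead of the circumradius, then in all large dimensions the regular simplex is
the unique maximizer of $R_j$ for every $j$. This joins the theorems of Alexander
($j=1$) and Jung ($j=d$). Finally, we prove the first inequality for general
cross-polytopes and obtain a sharp bound on the inner radii of parallelotopes.
\end{abstract}

\maketitle

\section{Introduction and basic notations}

The outer $j$-radius of a convex body is the least circumradius of its
orthogonal projections onto $j$-dimensional subspaces. The sequence of these
radii starts with half the width and ends with the circumradius, and at both
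ends the regular simplex is extremal. By Jung's theorem \cite{jung} it has the
largest circumradius among bodies of given diameter. Alexander \cite{alexander},
confirming a conjecture of Sallee, showed that it has the largest width among
simplices inscribed in a given sphere. Our subject is the radii in between.

For the regular simplex $T^d$ of edge length $\sqrt2$ they are known. The main
theorem of Brandenberg's preprint \cite{brandenberg} says that
$R_j(T^d)=\sqrt{j/(d+1)}$, or equivalently $R_j(T^d)=\sqrt{j/d}\,R_d(T^d)$, if $d$
is odd, or if $j$ is even and $d\ne2j$. In fact this holds unless $d$ is even
and $j\in\{1,d-1\}$, see Pukhov \cite{pukhov} and the journal version of
\cite{brandenberg}. The last open value was found by Brandenberg and Theobald
\cite{bt}. The harder half of the formula is the upper bound, which requires a
projection made to fit the regular simplex.

We show that the upper bound does not need regularity. For an absolute constant
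$k_0$, \emph{every} $d$-simplex $S$ satisfies
\[
 R_j(S)\le\sqrt{j/d}\;R_d(S)\qquad(2\le j\le d-k_0),
\]
and only regular simplices give equality (Theorem \ref{main}). Some restriction
on $j$ is necessary, since for $d\ge4$ the regular simplex does not maximize
$R_{d-1}/R_d$. We do not compute $k_0$, and we leave open whether $k_0=2$ will
do. For the missing values of $j$ we obtain the inequality up to an error of
order $d^{-2}$. For simplices of given diameter no value of $j$ is missing: if
$d$ is large, the regular simplex is the unique maximizer of each of
$R_1,\dots,R_d$ (Theorem \ref{diameter}). The last section carries
Theorem \ref{main} over to cross-polytopes and, by polarity, to parallelotopes.
We know of no earlier result of this kind for $1<j<d$.

For small $j/d$ we deform a random optimal projection of the regular simplex.
In the remaining range we first minimize a potential over all subspaces. This
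step adapts the maximum principle behind Ball's complex plank theorem
\cite{ball}, in the form given to it by Ortega-Moreno \cite{ortega} and by
Glazyrin, Karasev and Polyanskii \cite{gkp}. It either gives the projection or
shows that the vertices are nearly orthogonal, and in that case a fixed point
argument finishes the proof.

We write $\ip{\cdot,\cdot}$ and $|\cdot|$ for the scalar product and the norm of
$\R^d$, $e_i$ for the standard unit vectors, $\one$ for their sum, and
$x\otimes y=xy^T$. The operator norm, Hilbert--Schmidt norm and trace norm of a
matrix are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. A statement about
$\|\cdot\|_*$ is meant for both $\|\cdot\|$ and $\|\cdot\|_2$. Symmetric matrices
are compared in the positive semidefinite order $\preceq$, and $\Ex$ denotes
expectation. Throughout,
\[
 n=d+1,\qquad k=d-j,\qquad t=k/d .
\]
The \emph{outer $j$-radius} $R_j(C)$ of a compact convex set $C\subset\R^d$ is
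the least $\rho$ such that $C$ lies within distance $\rho$ of a $k$-dimensional
affine subspace. The \emph{inner $j$-radius} $r_j(C)$ is the largest radius of a
$j$-dimensional ball in $C$.

\section{Simplices of given circumradius}

We begin with the known results. Parts (i) and (ii) of the first proposition
are from \cite{pukhov,brandenberg} and \cite{bt}. Part (iii) is the existence of
quasi isotropic polytopes, or spherical $2$-designs, and follows from (i) by the
characterization of equality in \cite{brandenberg}.

\begin{Proposition}\label{regular}\mbox{}
\begin{enumerate}[(i)]
\item $R_j(T^d)\ge\sqrt{j/(d+1)}$, with equality unless $d$ is even and
$j\in\{1,d-1\}$.
\item $R_{d-1}(T^d)=(2d-1)/(2\sqrt{d(d+1)})$ if $d$ is even.
\item For $j\ge2$ and $N\ge j+3$ there are unit vectors $y_1,\dots,y_N\in\R^j$
with $\sum y_i=0$ and $\sum y_i\otimes y_i=\frac NjI$.
\end{enumerate}
\end{Proposition}

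The second proposition is taken from \cite{jung} and \cite{alexander}.

\begin{Proposition}\label{ends}
Let $S$ be a $d$-simplex.
\begin{enumerate}[(i)]
\item If $S$ has diameter at most $\sqrt2$, then $R_d(S)\le R_d(T^d)$, with
equality only if $S$ is congruent to $T^d$.
\item $R_1(S)/R_d(S)\le R_1(T^d)/R_d(T^d)$.
\end{enumerate}
\end{Proposition}

We first treat small values of $j/d$. For this we need a configuration as in
Proposition \ref{regular}(iii) whose second moments can be varied freely.

\begin{Lemma}\label{flexible}
Let $j\ge2$. There is a continuous map $\Theta\mapsto\Upsilon(\Theta)\in\R^{4j\times j}$,
defined for symmetric traceless $j\times j$ matrices with $\|\Theta\|\le1/7$,
such that the rows of $\Upsilon(\Theta)$ are unit vectors with sum $0$, and
\[
 \Upsilon(\Theta)^T\Upsilon(\Theta)=4I+2\Theta,\qquad
 \|\Upsilon(\Theta)-\Upsilon(0)\|_*\le14\|\Theta\|_* .
\]
\end{Lemma}

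\begin{proof}
The Hartley vectors $o_b=j^{-1/2}\bigl(\cos\frac{2\pi ab}j+\sin\frac{2\pi ab}j\bigr)_{a=1}^j$
form an orthonormal basis, and $\ip{e_a,o_b}^2=\frac1j+\frac1j\sin\frac{4\pi ab}j$.
By the Cauchy--Schwarz inequality the symmetric matrix
$(\frac1j\sin\frac{4\pi ab}j)$ has absolute row sums at most $2^{-1/2}$. So its
norm on $\ell_\infty$ and on $\ell_2$ is at most $2^{-1/2}$.

Let $\pi_1$ and $\pi_2$ delete the off-diagonal entries of a matrix in the bases
$(e_a)$ and $(o_b)$, respectively. These maps preserve the trace and do not
increase $\|\cdot\|_*$, and we have just shown that
$\|\pi_2\pi_1\Theta\|_*\le2^{-1/2}\|\Theta\|_*$ for traceless $\Theta$. Put
\[
 \Theta'=\sum_{r\ge0}(\pi_2\pi_1)^r\Theta,\qquad
 \Theta_1=\Theta'-\pi_1\Theta',\qquad
 \Theta_2=\pi_1\Theta'-\pi_2\pi_1\Theta' .
\]
Then $\Theta_1+\Theta_2=\Theta$, $\pi_r\Theta_r=0$ and
$\|\Theta_r\|_*\le7\|\Theta\|_*$. Take as rows the vectors
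$\pm(I+\Theta_1)^{1/2}e_a$ and $\pm(I+\Theta_2)^{1/2}o_a$. The norm estimate
follows from $|\sqrt{1+x}-1|\le|x|$.
\end{proof}

\begin{Lemma}\label{small}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let
$2\le j\le c_0d$. Let either $N=d+1$ and $\CH=\one^\perp\subset\R^N$, or $N=d$
and $\CH=\R^N$, and let $\Pi$ be the orthogonal projection onto $\CH$. Suppose
that $X=(x_1,\dots,x_N)\in\R^{d\times N}$ has row space $\CH$, that
$\|X\|_2^2=d$, and that $X^TX\ne\Pi$. Then some orthogonal projection $P$ of rank
$j$ satisfies $|Px_i|^2<j/N$ for all $i$.
\end{Lemma}

\begin{proof}
All implied constants are absolute. We choose a small $\varepsilon>0$ first, and
then $c_0$ small in terms of $\varepsilon$. Note that $d\ge2/c_0$.

The matrix $G=X^TX$ is positive definite on $\CH$, with mean eigenvalue $1$. Let
$b(\gamma)=\min\{1/\gamma-1,2\}$, and put $B=b(G)$ on $\CH$ and $B=0$ on
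$\CH^\perp$. We have $b(\gamma)\ge1-\gamma+b(\gamma)^2/4$. Indeed,
$b(\gamma)-1+\gamma$ equals $\gamma b(\gamma)^2$ if $\gamma\ge1/3$, and is at
least $1$ otherwise. Hence
\[
 \|B\|\le2,\qquad \tr B\ge\tfrac14\|B\|_2^2>0,\qquad \Pi+B\preceq G^+,
\]
where $G^+$ is the pseudoinverse. It suffices to find $Y\in\R^{N\times j}$ with
unit rows, columns in $\CH$, and
\begin{equation}\label{goal}
 Y^T(\Pi+B)Y\succ\tfrac NjI .
\end{equation}
For then $L=Y^TG^+X^T$ satisfies $LX=Y^T$ and $LL^T=Y^TG^+Y\succ\frac NjI$, so the
projection onto the row space of $L$ is as required.

Write $N=4jm+N_0$ with $j+3\le N_0\le5j+2$, so that $m$ is of order $d/j$. Let
the rows of $\Upsilon_0\in\R^{N_0\times j}$ be as in
Proposition \ref{regular}(iii). Take independent uniformly distributed orthogonal
$j\times j$ matrices $U_0,\dots,U_m$, and stack the blocks $\Upsilon_0U_0$ and
$\Upsilon(U_a\Theta U_a^T)U_a$, $1\le a\le m$. Apply a uniformly random
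permutation $\sigma$ to the rows, a signed one if $N=d$. Call the result
$Y(\Theta)$, and let $Y_0=Y(0)$. Then $Y(\Theta)$ has unit rows and columns in
$\CH$, and
\begin{equation}\label{family}
 Y(\Theta)^TY(\Theta)=\tfrac NjI+2m\Theta,\qquad
 \|Y(\Theta)-Y_0\|_*\le14\sqrt m\,\|\Theta\|_* .
\end{equation}
By symmetry, $\Ex\,Y_0Y_0^T=\frac Nd\Pi$.

Fix $\sigma$ and a symmetric matrix $A$. The mean of $Y_0^TAY_0$ over the $U_a$
is a scalar matrix $\tau(A)I$. Every block of $Y_0$ has norm at most $\sqrt6$, so
$\tau(A)\le6\tr(A)/j$ if $A\succeq0$. For a unit vector $z$, the number
$\ip{AY_0z,Y_0z}$ is an $O(\|A\|\sqrt m)$-Lipschitz function of
$(U_0z,\dots,U_mz)$. On a Euclidean product of spheres $S^{j-1}$, a
$1$-Lipschitz function deviates from its mean by more than $u$ with probability
at most $2e^{-cju^2}$, where $c>0$ is absolute (see \cite{ledoux}). Using a
$1/4$-net of at most $9^j$ vectors $z$ and decreasing $c$, we get
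\begin{equation}\label{conc}
 \Pr\bigl(\|Y_0^TAY_0-\tau(A)I\|>\tfrac12\varepsilon^2m\bigm|\sigma\bigr)
 \le2\cdot9^j\exp(-c\varepsilon^4d/\|A\|^2).
\end{equation}

Suppose that $\|B\|_2^2\ge\varepsilon^2d$. The mean of $j\tau(B)$ over $\sigma$
is $\frac Nd\tr B$, so $\tau(B)\ge\varepsilon^2m$ for some $\sigma$. For small
$c_0$, \eqref{conc} gives an outcome with $Y_0^TBY_0\succ0$, and \eqref{goal}
holds for $Y=Y_0$.

Now suppose that $\|B\|_2^2<\varepsilon^2d$. By \eqref{conc} for $A=B^2$,
\begin{equation}\label{BY}
 \|BY_0\|=O(\varepsilon\sqrt m)
\end{equation}
except with probability at most
$\exp(-c\varepsilon^4d/(2\|B\|^4))\le\|B\|/(16N)$. Let $\Phi(\Theta)$ be the
traceless part of $Y(\Theta)^TBY(\Theta)$. For fixed $\sigma$, the matrix
$\Phi(0)$ is a sum of terms indexed by the pairs $a\le b$ of blocks. These terms
are centred and uncorrelated, because the $U_a$ are independent and
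$U_a\mapsto-U_a$ preserves their law. The Hilbert--Schmidt norm of each term is
at most a constant times that of the corresponding block of $B$. Hence
$\Ex\|\Phi(0)\|_2^2=O(\|B\|_2^2)$. Also $\Ex\|BY_0\|_2^2=\frac Nd\|B\|_2^2$. With
an absolute constant $C_1$ to be fixed below, put
\[
 Z=\tr(Y_0^TBY_0)-C_1m^{-1/2}\bigl(\|BY_0\|_2^2+\|\Phi(0)\|_2^2\bigr).
\]
For small $c_0$ we have $\Ex Z\ge\|B\|_2^2/8$, and always $Z\le N\|B\|$. So we
can fix an outcome for which both $Z>0$ and \eqref{BY} hold.

By \eqref{family} and \eqref{BY},
\[
 \|\Phi(0)\|=O(\varepsilon m),\qquad
 \|\Phi(\Theta)-\Phi(0)\|_*=O\bigl(m(\varepsilon+\|\Theta\|)\|\Theta\|_*\bigr).
\]
For small $\varepsilon$ the map $\Theta\mapsto-\Phi(\Theta)/(2m)$ therefore sends
the ball $\|\Theta\|\le\sqrt\varepsilon$ into itself. Let $\Theta$ be a fixed
point, given by Brouwer's theorem, and put $Y=Y(\Theta)$ and $D=Y-Y_0$. The
second estimate gives $\|\Theta\|_2\le\|\Phi(0)\|_2/m$, hence
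$\|D\|_2\le14m^{-1/2}\|\Phi(0)\|_2$. With $C_1=500$ we obtain
\[
 \tr(Y^TBY)\ge\tr(Y_0^TBY_0)-2\|BY_0\|_2\|D\|_2-2\|D\|_2^2\ge Z>0 .
\]
By the choice of $\Theta$ we have $Y^T(\Pi+B)Y=\frac1j(N+\tr(Y^TBY))I$, and
\eqref{goal} follows.
\end{proof}

We turn to larger $j$. Let $u_1,\dots,u_n$ be arbitrary unit vectors in $\R^d$
and $G_{il}=\ip{u_i,u_l}$. For a $k$-dimensional linear subspace $E$, let
$s_i=s_i(E)$ be the squared length of the projection of $u_i$ onto $E$. Thus
$u_i$ is within distance $\sqrt{j/d}$ of $E$ if and only if $s_i\ge t$. The next
lemma is our real counterpart of the argument in \cite{ball,ortega,gkp}.

\begin{Lemma}\label{maximum}
Let $2\le k<d$.
\begin{enumerate}[(i)]
\item If $0<q\le(k-2)/2$ and $E$ minimizes $\sum s_i^{-q}$, then $s=\min s_i$
satisfies $k(1/s-1)\le\sum_i(s/s_i)^q-1$.
\item If $E$ maximizes $\prod s_i$, then $\min s_i\ge k/(d+k)$.
\end{enumerate}
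\end{Lemma}

\begin{proof}
In both cases all $s_i$ are positive, and we may assume that $s_1$ is the least
of them and $s_1<1$. We compare $E$ with the other hyperplanes of
$E'=E+\R u_1$, which we describe by their unit normals $z\in S^k$. Then
$s_i(z)$ is a positive constant times $\sin^2\theta_i$, where $\theta_i$ is the
angle between $z$ and the projection of $u_i$ onto $E'$. Write $\theta=\theta_1$,
so that $s_1(z)=\sin^2\theta$. The subspace $E$ belongs to a point $z_0$ with
$\theta=\theta_0\in(0,\pi/2)$. On functions of one angle the Laplacian of $S^k$
is $\Delta f=f''+(k-1)\cot\theta\,f'$.

(i) Let $f=\sin^{-2q}\theta$ and $g=\cos^{-b}\theta$, where $b>2q/k$. Then
\begin{align*}
 \Delta f&=2qf\bigl(1-(k-2-2q)\cot^2\theta\bigr)\le2qf,\\
 \Delta g&=bg\bigl(k+(1+b)\tan^2\theta\bigr)\ge bkg .
\end{align*}
In particular $h=\sum_{i\ge2}s_i^{-q}$ satisfies $\Delta h\le2qh$ wherever it is
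finite. At a finite local minimum of $h/g$ in the hemisphere $\theta<\pi/2$ we
would have $\Delta h\ge(h/g)\Delta g>2qh$. So for $\theta_0<\theta'<\pi/2$ the
minimum of $h/g$ on the cap $\theta\le\theta'$ is attained at a boundary point
$z'$. As $E$ is optimal,
\[
 f(\theta_0)+h(z_0)\le f(\theta')+h(z')\le f(\theta')+h(z_0)g(\theta')/g(\theta_0).
\]
Differentiating at $\theta'=\theta_0$ gives
$2q\cot^2\theta_0\le b\,h(z_0)/f(\theta_0)$. Now let $b\to2q/k$.

(ii) Take instead $f=-\log\sin^2\theta$, $g=-\log\cos^2\theta$ and
$h=-\sum_{i\ge2}\log s_i$. Then $\Delta f\le2$, $\Delta g\ge2k$ and
$\Delta h\le2d$. So $h-bg$ has no finite local minimum if $b>d/k$, and the same
comparison gives $\cot^2\theta_0\le b$.
\end{proof}

In the next three lemmas we assume that $j\ge c_0d$ and that $k$ exceeds a
sufficiently large absolute constant. Implied constants depend on $c_0$ only and
are thus absolute.

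\begin{Lemma}\label{structure}
Suppose that $\min_is_i(E)\le t$ for every $E$. Then there is a set
$\CX\subset\{1,\dots,n\}$ with $n\in\CX$ such that
\begin{equation}\label{near}
 |\CX|=O(k^{2/3}),\qquad \sum_{i\notin\CX}\sum_{l\ne i}G_{il}^2=O(k^{2/3}).
\end{equation}
\end{Lemma}

\begin{proof}
Let $q=k^{2/3}$ and $\kappa=2q+2$, and take $E$ and $s$ as in
Lemma \ref{maximum}(i). Write $u_i=\sqrt{s_i}(a_i+b_i)$ with $a_i\in E$ and
$b_i\in E^\perp$, so that $|a_i|=1$ and $|b_i|^2=\lambda_i:=1/s_i-1$. Put
$\lambda=1/s-1$ and
\[
 w_i=(s/s_i)^q,\quad W=\sum w_i,\quad A=\sum w_i\,a_i\otimes a_i,\quad
 B=\sum w_i\,b_i\otimes b_i .
\]
We regard $A$ and $B$ as operators on $E$ and $E^\perp$. Let
$\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_j$ be their eigenvalues, with
means $\alpha=W/k$ and $\beta$.

By assumption $\lambda\ge j/k$. So Lemma \ref{maximum} gives $W\ge j+1$, that is,
$n-W\le k$. Define $\delta\ge0$ by $\tr B=(1-\delta)\lambda W$. Since
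$w(1-w^{1/q})\le\frac wq\log\frac1w\le(1-w)/q$ on $(0,1]$,
\[
 \delta\lambda W=\sum w_i(\lambda-\lambda_i)=\frac1s\sum w_i(1-w_i^{1/q})\le\frac k{qs}.
\]
As $s\lambda\ge j/d$, it follows that
\[
 \delta=O(t/q),\qquad \beta\ge(1-\delta)\alpha\ge\alpha/2 .
\]

Let $L:E\to E^\perp$ be linear. If $E$ is replaced by the graph of $\eta L$, then
$s_i$ is multiplied by
$1+2\eta\ip{La_i,b_i}+\eta^2(|L^Tb_i|^2-|La_i|^2)+o(\eta^2)$. The first order
condition for a minimum is therefore $\sum w_i\,b_i\otimes a_i=0$, so that
\[
 \Sigma:=\sum(w_i/s_i)\,u_i\otimes u_i=A\oplus B .
\]
The second order condition is
\begin{equation}\label{second}
 \tr(L^TBL)-\tr(LAL^T)\le\kappa\sum_lw_l\ip{La_l,b_l}^2 .
\end{equation}
We use it in three ways.

First take $L=z\otimes\xi$ with a unit vector $z\in E^\perp$, and sum over an
orthonormal basis of vectors $\xi\in E$. This gives $(k-\kappa)\ip{Bz,z}\le W$,
hence $\|B\|\le2\alpha$.

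Secondly, the left side of \eqref{second} is a quadratic form in $L$ with
eigenvalues $\beta_r-\alpha_p$, and the right side has rank at most $n$. So at
most $n$ of these eigenvalues are positive. With $\gamma=1+kt/q\le1+k^{1/3}$ we get
\[
 \sum_{p,r}|\beta_r-\alpha_p|\le jk(\alpha-\beta)+4n\alpha=O(d\gamma\beta).
\]
By the triangle inequality the left side bounds each of $j\|A-\beta I\|_1$,
$k\|B-\alpha I\|_1$ and $jk|\alpha-\beta|$. Therefore
\begin{equation}\label{trace}
 \|A-\beta I\|_1=O(\gamma\beta),\quad \|\Sigma\|=O(\gamma\beta),\quad
 \|\Sigma-\beta I\|_1=O(\gamma\beta/t).
\end{equation}

Thirdly, take $L=b_i\otimes\xi$ and sum over an orthonormal basis of vectors
$\xi\in E\cap a_i^\perp$. The term $l=i$ on the right of \eqref{second} vanishes,
and so
\[
 (k-1)\ip{Bb_i,b_i}-\lambda_i\bigl(W-\ip{Aa_i,a_i}\bigr)
 \le\kappa\bigl(\ip{Bb_i,b_i}-w_i\lambda_i^2\bigr).
\]
Multiply by $w_i$ and sum. Using $\lambda_i\le\lambda$, $\tr A^2\ge W^2/k$ and
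$1/k\le\lambda/j$, we find
\[
 (k-1-\kappa)\tr B^2+\kappa\sum w_i^2\lambda_i^2\le\lambda(W^2-\tr A^2)
 \le\frac{(k-1)j\beta^2}{(1-\delta)^2}.
\]
Here $\tr B^2=j\beta^2+\|B-\beta I\|_2^2$ and $\sum w_i^2\lambda_i^2\ge j^2\beta^2/n$.
Hence
\[
 (k-1-\kappa)\|B-\beta I\|_2^2\le j\beta^2\bigl(O(k\delta)+\kappa(k+1)/n\bigr),
\]
and $\|B-\beta I\|_2^2=O((k/q+q)\beta^2)$. Together with the first estimate in
\eqref{trace} this gives $\|\Sigma-\beta I\|_2^2=O(k^{2/3}\beta^2)$.

Let $m_i=w_i/(s_i\beta)$. The $n\times n$ matrix $\hat G=(\sqrt{m_im_l}\,G_{il})$
has the eigenvalues of $\Sigma/\beta$ and one additional zero. So
$\|\hat G-I\|_2^2=O(k^{2/3})$ and $\|\hat G-I\|_1=O(\gamma/t)$. Put
$\CX=\{i:m_i<1/2\}\cup\{n\}$. The diagonal of $\hat G$ shows that
$|\CX|=O(k^{2/3})$ and $|\CX|=O(\gamma/t)$. The other entries show that the terms
of \eqref{near} with $l\notin\CX$ contribute $O(k^{2/3})$. For $l\in\CX$ we have
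$\sum_{i\notin\CX}G_{il}^2\le2\|\Sigma\|/\beta=O(\gamma)$, and finally
\[
 |\CX|\gamma=|\CX|+|\CX|kt/q=O(k^{2/3}+\gamma k/q)=O(k^{2/3}).\qedhere
\]
\end{proof}

For nearly orthogonal vectors we start from a projection with constant diagonal
and well spread entries. A harmonic frame with random frequencies provides one.

\begin{Lemma}\label{harmonic}
There is an orthogonal projection $Q^*$ of rank $k$ in $\R^d$, with all diagonal
entries equal to $t$, such that the matrix $H$ with entries
$H_{il}=((Q^*-tI)_{il})^2$ satisfies $\|H\|_2=O(t)$ and
$|\ip{Hz,z}|=O(tk^{-1/4})|z|^2$ for all $z\perp\one$.
\end{Lemma}

\begin{proof}
If $\Lambda=-\Lambda\subset\Z/d\Z$ has $k$ elements, then
$Q^*_{il}=\frac1d\sum_{\omega\in\Lambda}\cos(2\pi\omega(i-l)/d)$ defines a
projection of rank $k$ with diagonal $t$. The matrix $H$ is circulant. Its
eigenvalues are $(r(m)-kt)/d$, where $r(m)=|\Lambda\cap(\Lambda+m)|$, and $m=0$
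belongs to the eigenvector $\one$. So we need
\begin{equation}\label{auto}
 \sum_{m\ne0}(r(m)-kt)^2=O(k^2),\qquad \max_{m\ne0}|r(m)-kt|=O(k^{3/4}).
\end{equation}
Put each set $\{\pm\omega\}$ into $\Lambda$ independently with probability $t$.
For $m\ne0$ the number $r(m)$ is a sum of $d$ indicators. All of them have mean
$t^2$, except for at most two of mean $t$. Each shares a set $\{\pm\omega\}$ with
at most six others, so they split into seven families of independent indicators.
Hence $\Ex(r(m)-kt)^2=O(kt)$ and $\Ex(r(m)-kt)^4=O(kt+k^2t^2)$. The sums of these
over $m$ are $O(k^2)$ and $O(k^3)$. By Markov's inequality some $\Lambda$ of size
$k+O(\sqrt k)$ satisfies \eqref{auto}.

Adding or removing one element changes $r$ by at most $2$, and only at $O(k)$
places. So \eqref{auto} survives the $O(\sqrt k)$ changes needed to reach a
symmetric set of size $k$, the parity being adjusted by the element $0$.
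\end{proof}

For a probability vector $\mu\in\R^n$ we consider the traceless matrix
\[
 M(\mu)=\sum\mu_i\,u_i\otimes u_i-\tfrac1dI ,
\]
and we let $\CM$ be the set of probability vectors with $M(\mu)=0$.

\begin{Lemma}\label{start}
Assume \eqref{near} with $n\in\CX$, and let $\bar x:\R^n\to\R^d$ be linear. Then
there is an orthogonal projection $Q$ of rank $k$ such that, for every
probability vector $\mu$ and $M=M(\mu)$,
\begin{enumerate}[(i)]
\item $|\tr(QM)|=O(k^{-1/6})\,t\,\|M\|_2$,
\item $\|MQ-QM\|_2^2\ge c_0t\,\|M\|_2^2$,
\item $|Q\bar x(\mu)|^2\le(t+O(k^{-1/6}))|\bar x(\mu)|^2$ if $\mu\in\CM$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first show that $\dim\spann\CM=O(1)$, and that there is a space $\CF$ of
symmetric matrices with $\dim\CF=O(1)$ such that every $M=M(\mu)$ can be written
as $M=M'+\sum\nu_i\,u_i\otimes u_i$ with $M'\in\CF$ and
\begin{equation}\label{split}
 \|M'\|_2^2+\sum_{i,l}|\nu_i\nu_l|G_{il}^2=O(\|M\|_2^2).
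\end{equation}
We use the identity
\begin{equation}\label{identity}
 |\mu-\tfrac1n\one|^2+\sum_{i\ne l}\mu_i\mu_lG_{il}^2=\|M(\mu)\|_2^2+\frac1{nd}.
\end{equation}
Let $\mu^0$ minimize $\|M(\mu)\|_2$. If the minimum is at least $1/d$, then $\CM$
is empty, and we take $M'=M(\mu^0)$ and $\nu=\mu-\mu^0$. The terms $i=l$ in
\eqref{split} are bounded by \eqref{identity} for $\mu$ and $\mu^0$. The other
terms are bounded by \eqref{identity} for $(\mu+\mu^0)/2$, since
$|\nu_i|\le\mu_i+\mu_i^0$.

If the minimum is less than $1/d$, then \eqref{identity} shows that
$\mu_i^0\ge1/(2n)$ for all but $O(1)$ indices, and that $\sum_{i\ne l}G_{il}^2=O(1)$
on the indices with this property. Discarding $O(1)$ more of them, we get a set
$V$ of $n-O(1)$ indices with $\sum_{l\in V\setminus\{i\}}G_{il}^2\le1/2$ for all
$i\in V$. For $\nu$ supported on $V$ it follows that
\[
 \sum_{i,l}|\nu_i\nu_l|G_{il}^2\le\tfrac32|\nu|^2\le3\Bigl\|\sum\nu_i\,u_i\otimes u_i\Bigr\|_2^2 .
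\]
In particular the $u_i\otimes u_i$ with $i\in V$ are linearly independent, which
bounds the dimension of $\spann\CM$. For $\CF$ we take their orthogonal
complement in $\spann\{I,u_1\otimes u_1,\dots,u_n\otimes u_n\}$. This proves
\eqref{split}.

There are at most $d$ vectors $u_i$ with $i\notin\CX$. Let $G'$ be their Gram
matrix. The polar decomposition gives orthonormal vectors, which we take to be
the coordinate vectors $e_i$, such that
\[
 \sum_{i\notin\CX}|u_i-e_i|^2=\|G'^{1/2}-I\|_2^2\le\|G'-I\|_2^2=O(k^{2/3}).
\]
Let $A_i=u_i\otimes u_i$ for $i\le n$, and let $A_{n+1},A_{n+2},\dots$ be an
orthonormal basis of $\CF$. Write $A^\circ$ for the off-diagonal part of a matrix
$A$. Then
\begin{equation}\label{off}
 \sum_a\|A_a^\circ\|_2^2=O(k^{2/3}),\qquad
 \sum_{(a,b)\notin\CX^2}\|(A_aA_b)^\circ\|_2^2=O(k^{2/3}).
\end{equation}
The first bound holds because $\|A_i^\circ\|_2\le2|u_i-e_i|$ for $i\notin\CX$.
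For the second, use $A_i^2=A_i$ and $\|A_iA_l\|_2=|G_{il}|$ for $i,l\le n$, and
$\sum_{i\le n}\|A_iA_b\|_2^2\le\|\sum_{i\le n}A_i\|\le|\CX|+\|G'\|$ for $b>n$.

Let $Q$ be the conjugate of $Q^*$ by a uniformly random signed permutation
matrix, and put $R=Q-tI$ and $\varrho=t/\sqrt k$. Then $R_{ii}=0$ and
$R_{il}=\epsilon_i\epsilon_lr_{il}$, where the $\epsilon_i$ are independent signs,
independent of the $r_{il}$. By Lemma \ref{harmonic}, $\Ex\,r_{il}^4=O(\varrho^4)$.
For any matrix $A$, and for symmetric matrices $C,C'$ with zero diagonal, we
claim that
\begin{align*}
 \Ex\,\tr(AR)^4&=O(\varrho^4\|A^\circ\|_2^4),\\
 \Ex\,|\diag(RCR)|^2&=O(d\varrho^4\|C\|_2^2),\\
 \Ex\,\tr(RCRC')^2&=O(\varrho^4\|C\|_2^2\|C'\|_2^2).
\end{align*}
The first bound follows by conditioning on the permutation and applying Bonami's
inequality \cite{bonami}, $\Ex p^4\le81(\Ex p^2)^2$ for quadratic polynomials $p$
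in independent signs. The second follows from the orthogonality of the monomials
in $(RCR)_{ii}=\sum_{l\ne m}\epsilon_l\epsilon_mr_{il}r_{im}C_{lm}$. For the third
write $\tr(RCRC')=\sum R_{il}C_{lm}R_{mp}C'_{pi}$. In a nonzero term only $i=m$
and $l=p$ can coincide. Among the terms with four distinct indices, each monomial
in the signs occurs at most $24$ times, which gives the bound for their sum. The
sum of the terms with $i=m$, $l\ne p$ has second moment
$O(\varrho^4)\sum_{l,p}(\sum_i|C_{li}C'_{pi}|)^2$, and the case $l=p$, $i\ne m$ is
symmetric. The remaining terms sum to $\sum r_{il}^2C_{li}C'_{li}$. In these three
cases the Cauchy--Schwarz inequality gives the bound.

Put $\varepsilon=\varrho k^{1/3}=tk^{-1/6}$, and note that $d\varrho^2\le1$. By
\eqref{off} and Markov's inequality we can fix $Q$ such that
\[
 \sum_a\tr(A_aR)^2,\qquad\sum_{(a,b)\notin\CX^2}\tr(A_aA_bR)^2,\qquad
 \sum_a|\diag(RA_a^\circ R)|^2
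\]
are $O(\varepsilon^2)$, such that
\[
 \sum_{i,l\in\CX}\ip{Ru_i,u_l}^4,\qquad\sum_{a,b}\tr(RA_a^\circ RA_b^\circ)^2
\]
are $O(\varepsilon^4)$, and such that the compression of $R$ to
$\spann\bar x(\CM)$ has norm $O(\varrho)$. The last condition gives (iii).

Now rescale $M=M(\mu)\ne0$ so that $\|M\|_2=1$. By \eqref{split},
$M=\sum_a\nu_aA_a$ with $|\nu|=O(1)$. The following estimates all use the
Cauchy--Schwarz inequality. First, $\tr(QM)=\tr(RM)=O(\varepsilon)$, which is (i).
Next, the pairs outside $\CX^2$ contribute $O(\varepsilon)$ to
$\tr(M^2R)=\sum\nu_a\nu_b\tr(A_aA_bR)$. By \eqref{split} so do the others:
\[
 \Bigl|\sum_{i,l\in\CX}\nu_i\nu_lG_{il}\ip{Ru_i,u_l}\Bigr|
 \le\Bigl(\sum_{i,l\in\CX}|\nu_i\nu_l|G_{il}^2\Bigr)^{1/2}|\nu|
 \Bigl(\sum_{i,l\in\CX}\ip{Ru_i,u_l}^4\Bigr)^{1/4}.
\]
Finally let $z=\diag M$. Then $z\perp\one$ and $|z|\le1$, and
\[
 \tr(MRMR)=\sum_{i,l}z_iz_lr_{il}^2+2\ip{z,\diag(RM^\circ R)}+\tr(RM^\circ RM^\circ)
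 =O(\varepsilon),
\]
where Lemma \ref{harmonic} bounds the first term. Hence
\[
 \tfrac12\|MQ-QM\|_2^2=t(1-t)+(1-2t)\tr(M^2R)-\tr(MRMR)=t(1-t)+O(\varepsilon).
\]
Since $1-t\ge c_0$, this gives (ii).
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
There is an absolute constant $k_0$ such that, for $2\le j\le d-k_0$, every
$d$-simplex $S$ satisfies
\[
 R_j(S)\le\sqrt{\frac jd}\;R_d(S).
\]
Equality holds if and only if $S$ is regular.
\end{Theorem}

\begin{proof}
Regular simplices give equality by Proposition \ref{regular}. Let
$S=\conv\{x_1,\dots,x_n\}$ be non-regular.

Suppose that $j\le c_0d$. Normalize so that $\sum x_i=0$ and $\sum|x_i|^2=d$. The
centroid minimizes the sum of squared distances to the vertices, so
$d\le nR_d(S)^2$. Lemma \ref{small} gives $R_j(S)^2<j/n\le\frac jdR_d(S)^2$.

Suppose that $j\ge c_0d$. Let the unit ball be the circumball of $S$, and write
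$x_i=|x_i|u_i$ with unit vectors $u_i$. If $\min s_i(E)>t$ for some $E$, we are
done. Otherwise Lemmas \ref{structure} and \ref{start} give a projection $Q$,
where we take $\bar x(\mu)=\sum\mu_ix_i$. Let $\mathcal N$ be the compact set of
orthogonal projections $Q'$ of rank $k$ with $\|Q'-Q\|\le c_0/4$. For
$Q'\in\mathcal N$ and $P'=I-Q'$,
\begin{equation}\label{mean}
\begin{split}
 \sum\mu_i|P'(x_i-\bar x(\mu))|^2
 &=\sum\mu_i|x_i|^2|P'u_i|^2-|P'\bar x(\mu)|^2\\
 &\le\frac jd-\tr(Q'M(\mu)).
\end{split}
\end{equation}

We claim that this inequality is strict if $\mu\in\CM$. Recall that $t\le1-c_0$.
Lemma \ref{start}(i), applied to $M(e_i)$, shows that $P'u_i\ne0$, and (iii)
shows that $P'\bar x(\mu)=0$ only if $\bar x(\mu)=0$. So equality would force
$\bar x(\mu)=0$, and $x_i=u_i$ whenever $\mu_i>0$. Since $M(\mu)=0$, the $n$ vectors
$\sqrt{\mu_i}(\sqrt d\,u_i,1)$ would then be the columns of an orthogonal
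$n\times n$ matrix. This means that $\mu_i=1/n$ and $G_{il}=-1/d$ for $i\ne l$, so
$S$ would be regular. The claim follows. By compactness there is an $\eta>0$ such
that the left side of \eqref{mean} is less than $j/d$ whenever
$\|M(\mu)\|_2\le\eta$ and $Q'\in\mathcal N$.

For a probability vector $\mu$ and $M=M(\mu)$ define
\[
 \tau=\frac{c_0}{16\max\{\|M\|_2,\eta\}},\qquad \Omega=\tau(MQ-QM),\qquad
 Q(\mu)=e^{\Omega}Qe^{-\Omega}.
\]
The matrix $\Omega$ is skew-symmetric with $\|\Omega\|\le c_0/8$. So $Q(\mu)$ lies
in $\mathcal N$, and it depends continuously on $\mu$. The function
$\varphi(r)=\tr(Me^{r\Omega}Qe^{-r\Omega})$ satisfies
$\varphi'(0)=\tau\|MQ-QM\|_2^2$ and $|\varphi''|\le4\|M\|\,\|\Omega\|_2^2$. If
$\|M\|_2\ge\eta$, then Lemma \ref{start} gives
\begin{align*}
 \tr(Q(\mu)M)&\ge\tr(QM)+\tau(1-2\tau\|M\|)\|MQ-QM\|_2^2\\
 &\ge\bigl(c_0^2/32-O(k^{-1/6})\bigr)\,t\,\|M\|_2>0 .
\end{align*}
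So the continuous functions $f_i(\mu)=|(I-Q(\mu))(x_i-\bar x(\mu))|^2$ satisfy
$\sum\mu_if_i(\mu)<j/d$ for every $\mu$. Let $\rho^2<j/d$ be the maximum of this
sum. Every $\mu$ lies in one of the closed sets $\{f_i\le\rho^2\}$ with $\mu_i>0$.
By the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{kkm} these $n$ sets
have a common point. For that point $I-Q(\mu)$ projects $S$ into a ball of radius
$\rho$.
\end{proof}

For the remaining codimensions $k\ge2$ the bound is correct up to a small error.

\begin{Corollary}\label{error}
For all $2\le j\le d-2$ and every $d$-simplex $S$,
\[
 R_j(S)^2\le\Bigl(\frac jd+\frac{k_0^2}{d^2}\Bigr)R_d(S)^2 .
\]
\end{Corollary}

\begin{proof}
If $k<k_0$, apply Lemma \ref{maximum}(ii) to the directions of the vertices from
the circumcentre, and note that $1-\frac k{d+k}=\frac jd+\frac{k^2}{d(d+k)}$.
\end{proof}

In codimension one the regular simplex is not extremal.

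\begin{Example}\label{polygon}
Let $d\ge4$, and let $m$ be the largest odd number with $m\le d+1$. A regular
$m$-gon of circumradius $1$ in $\R^d$ is a limit of $d$-simplices. Its outer
$(d-1)$-radius is half its planar width, because projecting an axis into the
plane of the polygon does not increase the distances. As $m\ge\max\{d,5\}$, this
radius is
\[
 1-\sin^2\frac\pi{2m}>1-\frac{\pi^2}{4m^2}>1-\frac1{2d}.
\]
On the other hand, $R_{d-1}(T^d)/R_d(T^d)\le1-\frac1{2d}$ by
Proposition \ref{regular}.
\end{Example}

\section{Simplices of given diameter}

By Jung's theorem, a sharp bound in terms of the circumradius implies one in
terms of the diameter. It remains to treat bounded codimension. In this section
$K=k+1\ge2$ is fixed, $n$ is large, and all constants may depend on $K$. We put
$\rho=R_j(T^d)$, so that $\rho^2\ge1-K/n$.

Let $S=\conv\{x_1,\dots,x_n\}$ have diameter $\sqrt2$. Define a symmetric matrix
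$A$ with zero diagonal by $|x_i-x_l|^2=2-2A_{il}$ for $i\ne l$, so that
$0\le A_{il}\le1$. Put $[y,z]=y^T(I+A)z$ and $[y]=[y,y]$. We identify points with
their barycentric coordinates. Then the squared distance between $y$ and $z$ is
$[y-z]$. For an index set $V$ let $\Delta_V$ be the set of probability vectors
supported on $V$.

Among the symmetric matrices $A'$ with $0\le A'_{il}\le A_{il}$ and row sums at
most $1/2$, fix one whose sum of entries $\tau$ is maximal. Let
$\tau(V)=\sum_{i,l\in V}A'_{il}$. If $S$ is not regular, then $\tau>0$. The first
lemma measures what is gained from short edges.

\begin{Lemma}\label{saving}
If $|V|=p$ and $u\in\Delta_V$, then
\[
 p^2[u]\ge p+\max\Bigl\{\tfrac12\tau(V),\ \sum_{i\in V}(pu_i-1)^2\Bigr\}.
\]
\end{Lemma}

\begin{proof}
We have $p^2[u]=p+\sum_{i\in V}(pu_i-1)^2+p^2u^TAu$, which gives the second
bound. Let $v_i=\max\{1-pu_i,0\}$ and $\delta_i=\sum_{l\in V}A'_{il}\le1/2$. As
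$p^2u_iu_l\ge1-v_i-v_l$,
\[
 p^2[u]-p\ge\sum_{i\in V}(v_i^2+\delta_i-2\delta_iv_i)
 \ge\sum_{i\in V}(\delta_i-\delta_i^2)\ge\tfrac12\tau(V).\qedhere
\]
\end{proof}

The gain may occur in a single face, so we need a way to share it among all
vertices. Split the indices into $K$ groups $V_1,\dots,V_K$ of equal size $p$ and
a set $J$ of size $n_1$. Given numbers $\kappa$, $\gamma_{ga}$, $\theta_{ga}$ with
$\sum_a\theta_{ga}=1$, and points $u^a\in\Delta_{V_a}$, put
\begin{equation}\label{feet}
 F^a=\sum_{b=1}^Kc_{ab}u^b+\frac1n\sum_{g\in J}\gamma_{ga}e_g,\qquad
 H^g=\sum_{a=1}^K\theta_{ga}F^a\quad(g\in J).
\end{equation}
Here $c_{ab}=\kappa/n$ for $a\ne b$, and $c_{aa}$ makes the coordinates of $F^a$
sum to $1$. All these points lie in an affine subspace of dimension $k$.

\begin{Lemma}\label{model}
Suppose that $K\ge3$ or that $n$ is odd. There are constants $c,C>0$ and a number
$1\le n_1\le2K+1$ with $n_1\equiv n\pmod K$ such that the following holds. For
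every $\eta\in(0,1]$ one can choose $\kappa,\gamma_{ga},\theta_{ga}=O(1)$ so that,
if each $u^a$ is the centroid of $\Delta_{V_a}$,
\begin{align*}
 |e_i-F^1|^2&\le\rho^2+C\eta/n^2&&(i\in V_1),\\
 |e_i-F^a|^2&\le\rho^2-c\eta/n^2&&(i\in V_a,\ a\ge2),\\
 |e_g-H^g|^2&\le\rho^2-c\eta/n&&(g\in J).
\end{align*}
\end{Lemma}

\begin{proof}
We first find coefficients, depending only on $K$ and $n_1$, with
$\theta_{ga}\gamma_{ga}>0$ for all $g,a$ and with all the distances equal to $\rho$.

If $K=2$, take $n_1=1$, $\kappa=-3/4$, $\gamma_{ga}=3/2$ and $\theta_{ga}=1/2$. This
is the optimal cylinder of \cite{bt}. The squared distances are
$1-\frac2d+\frac9{4nd}$ and $(1-\frac3{2n})^2\frac nd$, and both equal $\rho^2$.

If $K\ge3$, take $K+2\le n_1\le2K+1$. Choose $y_g\in\R^k$, $g\in J$, as in
Proposition \ref{regular}(iii). Let $z_1,\dots,z_K$ be the vertices of a regular
simplex inscribed in the unit sphere of $\R^k$, rotated so that all
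$\gamma_{ga}=1+k\ip{y_g,z_a}$ are nonzero. Put $\kappa=0$,
$\theta_{ga}=\gamma_{ga}/K$, and $y_i=z_a$ for $i\in V_a$. Then
$y_g=\sum_a\theta_{ga}z_a$. The matrix with entries $(1+k\ip{y_i,y_l})/n$ is an
orthogonal projection with diagonal $K/n$. It maps $e_i$ to $F^a$ for $i\in V_a$,
and $e_g$ to $H^g$. So all squared distances are $1-K/n=\rho^2$.

Now multiply each $\gamma_{g1}$ by $1+\eta$ and every other $\gamma_{ga}$ by
$1-c'\eta$. For a small constant $c'>0$ this increases each sum
$\sum_a\theta_{ga}\gamma_{ga}$ by a positive constant times $\eta$. The $c_{aa}$
change by $O(\eta/n)$. We have
\begin{align*}
 |e_i-F^a|^2&=1-\frac1p+\frac1{n^2}\sum_g\gamma_{ga}^2
   +\frac1p\Bigl((c_{aa}-1)^2+\sum_{b\ne a}c_{ab}^2\Bigr),\\
 |e_g-H^g|^2&=1-\frac2n\sum_a\theta_{ga}\gamma_{ga}+|H^g|^2 .
\end{align*}
The last terms change by $O(\eta/n^3)$ and $O(\eta/n^2)$, respectively, and the
lemma follows.
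\end{proof}

\begin{Theorem}\label{diameter}
There is an absolute constant $d_0$ such that, for $d\ge d_0$, every $d$-simplex
$S$ of diameter $\sqrt2$ satisfies
\[
 R_j(S)\le R_j(T^d)\qquad\text{for all }j\in\{1,\dots,d\}.
\]
If equality holds for some $j$, then $S$ is regular.
\end{Theorem}

\begin{proof}
Let $S$ be non-regular. Proposition \ref{ends} and Theorem \ref{main} settle
$j=d$ and $j\le d-k_0$. So we may fix $K$ with $2\le K\le k_0$ and take $n$ large.

Suppose first that $K=2$ and $n$ is even. Split the vertices into two halves, the
first containing an edge shorter than $\sqrt2$. By Jung's theorem the first half
has circumradius less than $\sqrt{1-2/n}=\rho$, and the second at most $\rho$. Take
a line through the circumcentre $z$ of the second half that passes close to the
circumcentre of the first and is not perpendicular to any nonzero $x_i-z$. All
vertices have distance less than $\rho$ from it.

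Suppose next that $\tau\ge L$, where $L$ is a large constant. Assign each index
independently and uniformly to one of $2K$ classes. For each class $V$, the number
$\tau(V)$ has mean $\tau/(4K^2)$, and its variance is $O(\tau)$ because the row sums
of $A'$ are bounded. By Chebyshev's inequality there are $K$ disjoint sets $V$ with
$|V|\le n/K-1$ and $\tau(V)\ge4$. Extend them to a partition into sets $V_a$ of
sizes $p_a$ with $|p_a-n/K|\le1$. Let $u^a$ minimize $[u]$ on $\Delta_{V_a}$. Then
$[e_i,u^a]\ge[u^a]$ for $i\in V_a$, and Lemma \ref{saving} gives
\[
 [e_i-u^a]\le1-[u^a]\le1-\frac{p_a+2}{p_a^2}<1-\frac1{p_a-1}\le\rho^2 .
\]
So all vertices have distance less than $\rho$ from the affine hull of the $u^a$.

In the remaining case $0<\tau<L$, and Lemma \ref{model} applies. Let $\CX$ be the
set of indices whose row sum in $A'$ is $1/2$. Then $|\CX|\le2\tau$, and by
maximality $A_{il}=A'_{il}$ for $i,l\notin\CX$. Let $\CY$ be the set of indices
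whose row sum in $A$ is at least $\sqrt n$. Then $\CY\subset\CX$, and with
$\zeta=\tau/\sqrt n$,
\begin{equation}\label{total}
 \sum_{i,l\notin\CY}A_{il}\le\tau+2|\CX|\sqrt n\le5n\zeta .
\end{equation}
By Markov's inequality we can choose $J$ disjoint from $\CX$ such that
\begin{equation}\label{reserve}
 \sum_{l\notin\CY}A_{gl}=O(\zeta),\qquad\sum_lA'_{gl}=O(\tau/n)\qquad(g\in J).
\end{equation}
By averaging we can then choose the groups so that $\tau(V_1)\ge\tau/(4K^2)$. Take
the coefficients of Lemma \ref{model} for $\eta=c_1\tau$, where the constant
$c_1>0$ is so small that $\eta\le1$ and $C\eta/n^2\le\tau(V_1)/(4p^2)$. Choose
$u^a\in\Delta_{V_a\setminus\CY}$, $1\le a\le K$, to minimize
\[
 \Psi=\sum_{a,b}c_{ab}[u^a,u^b]+\frac2n\sum_{a,g}\gamma_{ga}[u^a,e_g],
\]
and define $F^a$ and $H^g$ by \eqref{feet}. The first order conditions say that
\begin{equation}\label{first}
 [e_i,F^a]\ge[u^a,F^a]\qquad(i\in V_a\setminus\CY),
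\end{equation}
with equality if $u^a_i>0$.

We compare the $u^a$ with the centroids $v^a$ of $\Delta_{V_a\setminus\CX}$, which
satisfy $[v^a]\le1/p+O(\tau/n^2)$. Since $\Psi=\sum[u^a]+O(1/n)$, we get
$[u^a]=O(1/n)$. If $u^a_i>0$, then equality in \eqref{first} gives
$u^a_i\le[e_i,u^a]=[u^a]+O(1/n)$. So all coordinates of the $u^a$ are $O(1/n)$. By
\eqref{total} and \eqref{reserve}, for $a\ne b$ and distinct $g,g'\in J$,
\begin{equation}\label{gram}
 [u^a,u^b]=O(\zeta/n),\qquad[u^a,e_g]=O(\zeta/n),\qquad[e_g,e_{g'}]=O(\zeta).
\end{equation}
Thus $\Psi=\sum c_{aa}[u^a]+O(\zeta/n^2)$, and the same holds for the $v^a$. A second
comparison, together with Lemma \ref{saving}, gives
\begin{equation}\label{diagonal}
 0\le[u^a]-1/p=O(\tau/n^2).
\end{equation}

We now estimate the distances. Let $i\in V_a\setminus\CY$. By \eqref{first},
\[
 [e_i-F^a]\le1-[u^a]+[F^a-u^a].
\]
In the situation of Lemma \ref{model}, that is for $A=0$ and centroids, this is an
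equality. The coefficients of $F^a-u^a$ with respect to the $u^b$ and $e_g$ are
$O(1/n)$. So by \eqref{gram} and \eqref{diagonal}, $[F^a-u^a]$ differs from its value
in that situation by $O(\zeta/n^2)$. Moreover $[u^a]\ge1/p$ and
$[u^1]\ge1/p+\tau(V_1)/(2p^2)$. As $\zeta=O(\eta/\sqrt n)$, Lemma \ref{model} gives
$[e_i-F^a]<\rho^2$. In the same way, for $g\in J$,
\[
 [e_g-H^g]\le\rho^2-c\eta/n+O(\zeta/n)<\rho^2 .
\]
Finally let $i\in\CY$. By \eqref{diagonal} and Lemma \ref{saving}, all but $O(1)$
coordinates of $\sum_au^a$ are at least $1/(2p)$. So $[e_i,u^a]\ge1/(4\sqrt n)$ for
some $a$, and
\[
 [e_i-F^a]=1-2[e_i,u^a]+O(1/n)<1-K/n\le\rho^2 .\qedhere
\]
\end{proof}

Table \ref{table} collects the results on simplices.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
 & given circumradius & given diameter\\
\hline
$j=1$ & $+$ \cite{alexander} & $+$ \cite{alexander,jung}\\
$2\le j\le d-k_0$ & $+$ & $+$\\
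$d-k_0<j\le d-2$ & ? & $+$ for $d\ge d_0$\\
$j=d-1$ & $-$ for $d\ge4$ & $+$ for $d\ge d_0$\\
$j=d$ & trivial & $+$ \cite{jung}\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{\label{table}An entry $+$ means that the regular simplex maximizes $R_j$
among $d$-simplices, and $-$ that it does not. The entry ? is open; see
Corollary \ref{error}.}
\end{table}

\section{Cross-polytopes and parallelotopes}

Let $X^d=\conv\{\pm e_1,\dots,\pm e_d\}$. We need two known facts, for which we
refer to \cite{esvw,brandenberg} and \cite{gk}, respectively.

\begin{Proposition}\label{polar}\mbox{}
\begin{enumerate}[(i)]
\item $R_j(X^d)=\sqrt{j/d}$.
\item If $C=-C$ is a convex body with polar $C^\circ$, then $r_j(C)R_j(C^\circ)=1$.
\end{enumerate}
\end{Proposition}

The lemmas of Section 2 show that here, too, the regular polytope is the extreme
case.

\begin{Theorem}\label{cross}
Let $2\le j\le d-k_0$, and let $C=\conv\{\pm x_1,\dots,\pm x_d\}$ for a basis
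$x_1,\dots,x_d$ of $\R^d$. Then $R_j(C)\le\sqrt{j/d}\,R_d(C)$, with equality if and
only if $C$ is regular.
\end{Theorem}

\begin{proof}
By Proposition \ref{polar}(i) we may assume that $C$ is not regular. If $j\le c_0d$,
normalize so that $\sum|x_i|^2=d$. Then $R_d(C)\ge1$, and Lemma \ref{small} with
$N=d$ gives $R_j(C)^2<j/d$.

If $j\ge c_0d$, normalize so that $R_d(C)=1$, put $x_n=x_d$, and follow the proof of
Theorem \ref{main} with $\bar x=0$. Only the strictness of \eqref{mean} for
$\mu\in\CM$ needs a new argument. If $M(\mu)=0$, then $I$ is a nonnegative
combination of $u_1\otimes u_1,\dots,u_d\otimes u_d$. So $u_1,\dots,u_d$ are
orthonormal and all $d$ coefficients are positive. Equality in \eqref{mean} would
give $|x_i|=1$ for all $i$, and $C$ would be regular. The proof therefore yields a
$k$-dimensional linear subspace at distance less than $\sqrt{j/d}$ from all the
points $\pm x_i$.
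\end{proof}

The polar of a parallelotope centred at the origin is a cross-polytope. So
Proposition \ref{polar}(ii) turns Theorem \ref{cross} into a statement about
inscribed balls.

\begin{Corollary}
Let $2\le j\le d-k_0$. Every $d$-dimensional parallelotope $C$ satisfies
$r_j(C)\ge\sqrt{d/j}\,r_d(C)$, with equality if and only if $C$ is a cube.
\end{Corollary}

\end{document}
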